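\documentclass[11pt, a4paper]{article}
\usepackage{typearea}
\typearea{12}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\svs}{\pi_{{\rm SVS}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of superharmonicity and minimaxity\\ for singular value shrinkage priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsuda and Komaki showed that their singular value shrinkage prior for a normal mean matrix is superharmonic, and that the resulting Bayes estimator and Bayesian predictive density are minimax and dominate those from the uniform prior.
We give a short proof of these results.
As a function of any one column, the prior is a multiple of the Stein prior on the orthogonal complement of the other columns.
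It is therefore harmonic wherever it is finite, and superharmonicity follows from the minimum principle.
No determinant or singular value is differentiated, and no special functions are needed.
\end{abstract}

\section{Introduction}
Let $Y \sim {\rm N}_{n,m}(M,C,\Sigma)$ and $\widetilde{Y} \sim {\rm N}_{n,m}(M,\widetilde{C},\widetilde{\Sigma})$ be independent $n \times m$ random matrices with a common unknown mean $M$ and known positive definite covariance matrices.
The first relation means that ${\rm vec}(Y) \sim {\rm N}_{nm}\{{\rm vec}(M), \Sigma \otimes C\}$, where ${\rm vec}$ stacks the columns of a matrix.
Only $Y$ is observed, and $n-m \geq 2$ throughout.

An estimator $\hat{M}$ of $M$ is assessed by its Frobenius risk $E\|\hat{M}-M\|_{\rm F}^2$.
A predictive density $\hat{p}$ for $\widetilde{Y}$, whose true density is $\widetilde{p}(\cdot \mid M)$, is assessed by its Kullback--Leibler risk
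\[
R_{\rm KL}(M,\hat{p}) = E\left\{ \log \frac{\widetilde{p}(\widetilde{Y} \mid M)}{\hat{p}(\widetilde{Y} \mid Y)} \right\}.
\]
For a prior $\pi$, the Bayes estimator is the posterior mean of $M$, and the Bayesian predictive density $\hat{p}_{\pi}(\widetilde{Y} \mid Y)$ is the posterior mean of $\widetilde{p}(\widetilde{Y} \mid M)$.
The uniform prior gives the maximum likelihood estimator $Y$ and a predictive density denoted by $\hat{p}_{\rm I}$.

For a mean vector $\mu \in \R^k$ with $k \geq 3$, the Stein prior $\|\mu\|^{2-k}$ improves on the uniform prior in estimation \citep{Stein74} and in prediction \citep{Komaki01}.
The same is true of other superharmonic priors \citep{Stein74,George06}.
Motivated by the estimator of Efron and Morris \cite{Efron}, Matsuda and Komaki \cite{MK} introduced the matrix analogue
\begin{equation}
\svs(M) = \det(M^{\top}M)^{-(n-m-1)/2}. \label{prior}
\end{equation}
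They proved that it is superharmonic and deduced minimaxity and dominance in both problems.

Their proof replaces $M^{\top}M$ by $M^{\top}M+\varepsilon I_m$, computes the second derivatives of the determinant entry by entry, and lets $\varepsilon \to 0$.
Finiteness and smoothness of the marginal density come from a noncentral Wishart moment, which is a hypergeometric function of matrix argument.
Matsuda and Strawderman \cite{MS22} extended this calculation to obtain a stronger property, matrix superharmonicity.
Tsukuma and Kubokawa \cite{TK} treated related priors with matrix differential operators.
The calculation can be shortened by quoting Stein's formula for the Laplacian in singular value coordinates \citep{Stein74,MS19}, as Li, Matsuda and Komaki \cite{Li} do for priors based on Schatten norms.
The work then lies in deriving that formula.

In this paper, we replace these calculations by the rule that the volume of a parallelepiped is its base times its height.
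The volume spanned by the columns of $M$ is $\det(M^{\top}M)^{1/2}$.
When a single column moves, the base is fixed, and the height is the norm of a vector in a space of dimension $k=n-m+1$.
The exponent $-(n-m-1)$ equals $2-k$, so the prior is a multiple of the Stein prior in that space.
The only Laplacian to be computed is that of $\|y\|^{2-k}$.
The statistical conclusions then follow from the fact that the marginal density decreases with the variance.

The theorems below are due to \cite{MK}, and our contribution is the proof.
The closest earlier observation is the remark in \cite{MK} that $\svs$ is superharmonic in each column.
There it is a by-product of the full calculation, whereas we obtain it directly and start from it.
The volume identity is classical and underlies the Bartlett decomposition \citep[Section~3.2]{Muirhead}.
Harmonicity at matrices of full rank also has a known counterpart for Wishart processes, where the corresponding power of the determinant is a local martingale \citep{Bru}.

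\section{Singular value shrinkage priors}
\subsection{Definition and superharmonicity}
We set $\svs(M)=\infty$ when ${\rm rank}\, M<m$, so that \eqref{prior} is a continuous map from $\R^{n \times m}$ to $(0,\infty]$.
Matrices are identified with vectors of length $nm$.

Write $L(f:x,\delta)$ for the average of $f$ over the sphere with center $x$ and radius $\delta$.
As in \cite{Helms,MK}, a function $f:\R^d \to \R \cup \{\infty\}$ is called superharmonic if it is lower semicontinuous, is not identically $\infty$, and satisfies
\begin{equation}
L(f:x,\delta) \leq f(x) \quad (x \in \R^d,\ \delta>0). \label{mean}
\end{equation}
The next lemma is a standard fact of potential theory. It holds because \eqref{mean} is a local property that is trivial where $f(x)=\infty$.

\begin{lemma} \label{lem_local}
Let $f:\R^d \to [0,\infty]$ be continuous and not identically $\infty$.
If $f$ is harmonic on the open set $\{f<\infty\}$, then $f$ is superharmonic on $\R^d$.
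\end{lemma}

\begin{theorem} \label{th_super}
The prior $\svs$ satisfies $\Delta \svs(M)=0$ at every $M$ of full rank, and it is superharmonic on $\R^{n \times m}$.
\end{theorem}

Both statements are proved in the Appendix.

The proof also shows that, as a function of one column, $\svs$ is either superharmonic or identically $\infty$.
This gives the matrix superharmonicity of \cite{MS22}, which requires that the average of $\svs(M+e\rho^{\top})$ over unit vectors $e \in \R^n$ be at most $\svs(M)$ for each $\rho \in \R^m$.
Indeed, $\svs(MV)=\svs(M)$ for orthogonal $V$, so $\rho$ may be taken along the first coordinate axis, and then only the first column varies.

\subsection{Minimaxity of the Bayes estimator and the Bayesian predictive density}
Here, as in Section~2.3 of \cite{MK}, we take $C=v_1I_n$, $\widetilde{C}=v_2I_n$ and $\Sigma=\widetilde{\Sigma}=I_m$, with $v_1,v_2>0$.
Whenever $\widetilde{\Sigma} \otimes \widetilde{C}$ is proportional to $\Sigma \otimes C$, the map $Y \mapsto C^{-1/2}Y\Sigma^{-1/2}$ leads to this setting, with the prior and the Frobenius loss taken in the new coordinates.

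Let $\phi_v$ be the density of ${\rm N}_{n,m}(O,vI_n,I_m)$.
The marginal density under $\svs$ is the convolution
\[
m_v(Y) = (\phi_v * \svs)(Y) = \int \phi_v(Y-M)\, \svs(M)\, {\rm d}M.
\]

\begin{lemma} \label{lem_marginal}
The function $m_v(Y)$ is finite, positive and smooth in $(Y,v)$, and its derivatives can be taken under the integral sign.
For every $v>0$,
\begin{enumerate}[(i)]
\item $m_v \leq \svs$, with strict inequality in a neighborhood of $O$;
\item $m_w<m_v$ everywhere for $w>v$, and $\Delta m_v \leq 0$;
\item the first and second partial derivatives of $\log m_v$ with respect to $Y$ are bounded.
\end{enumerate}
\end{lemma}

We quote two classical facts about the uniform prior.
The estimator $Y$ is minimax under the Frobenius risk \citep[Chapter~5]{Lehmann}.
The predictive density $\hat{p}_{\rm I}(\widetilde{Y} \mid Y)=\phi_{v_1+v_2}(\widetilde{Y}-Y)$ is minimax under $R_{\rm KL}$ \citep[Corollary~1]{George06}.
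Both have finite constant risk.

\begin{theorem} \label{th_minimax}
Let $\hat{M}_{\rm SVS}$ and $\hat{p}_{\rm SVS}$ be the Bayes estimator and the Bayesian predictive density for $\svs$.
For every $M$,
\[
E\|\hat{M}_{\rm SVS}-M\|_{\rm F}^2 < E\|Y-M\|_{\rm F}^2, \qquad
R_{\rm KL}(M,\hat{p}_{\rm SVS}) < R_{\rm KL}(M,\hat{p}_{\rm I}).
\]
In particular, $\hat{M}_{\rm SVS}$ and $\hat{p}_{\rm SVS}$ are minimax.
\end{theorem}

The Appendix contains the proofs of Lemma~\ref{lem_marginal} and Theorem~\ref{th_minimax}.
For estimation, we follow Stein \cite{Stein74}.
For prediction, we use the representation of $\hat{p}_{\pi}$ in Lemma~2 of \cite{George06} and the monotonicity of $m_v$ in $v$, which is also used in \cite{MK}.
One conditional expectation replaces the two comparisons made in \cite{MK} and gives the strict inequality at the same time.

\subsection{General covariance case}
Now let the four covariance matrices be arbitrary, and put
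\[
\Gamma_1=\Sigma \otimes C, \quad \Gamma_2=\widetilde{\Sigma} \otimes \widetilde{C}, \quad \Gamma_0=(\Gamma_1^{-1}+\Gamma_2^{-1})^{-1}.
\]
Let $A$ be a square matrix with $AA^{\top}=\Gamma_1-\Gamma_0 \succ 0$.
The matrix $A^{*}$ in Section~2.5 of \cite{MK} is one such choice.
For that choice, the following result was deduced there from a theorem of Kobayashi and Komaki \cite{Kobayashi}.

\begin{theorem} \label{th_general}
Let $\pi(M)=\svs[{\rm vec}^{-1}\{A^{-1}{\rm vec}(M)\}]$.
Then $R_{\rm KL}(M,\hat{p}_{\pi})<R_{\rm KL}(M,\hat{p}_{\rm I})$ for every $M$.
\end{theorem}

The argument for Theorem~\ref{th_minimax} covers this case too, as shown at the end of the Appendix.

\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem_local}}
Let $D$ be the open ball with center $x$ and radius $\delta$, and let $N>0$.
Let $h$ be the harmonic function on $D$ with the continuous boundary values $\min(f,N)$, given by the Poisson integral.
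Then $h \leq N$, so $h \leq f$ wherever $f \geq N$.
On the remaining open set $D \cap \{f<N\}$, the function $f-h$ is harmonic and continuous up to the boundary.
It is nonnegative on the boundary, since each boundary point lies on $\partial D$ or has $f=N$.
By the minimum principle, $h \leq f$ on this set as well.
Hence $L\{\min(f,N):x,\delta\}=h(x) \leq f(x)$, and \eqref{mean} follows by monotone convergence as $N \to \infty$.

\subsection*{Proof of Theorem \ref{th_super}}
Let $M$ have full rank, let $x$ be one of its columns, and let $B$ consist of the other columns.
Put $k=n-m+1 \geq 3$, and let the columns of the $n \times k$ matrix $Q$ be an orthonormal basis of the orthogonal complement of the columns of $B$.
The Schur complement formula gives
\[
\det(M^{\top}M) = \det(B^{\top}B)\, \{x^{\top}x-x^{\top}B(B^{\top}B)^{-1}B^{\top}x\} = \det(B^{\top}B)\, \|Q^{\top}x\|^2,
\]
where $\det(B^{\top}B)=1$ and $Q=I_n$ if $m=1$.
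Therefore,
\begin{equation}
\svs(M) = \det(B^{\top}B)^{-(k-2)/2}\, \|Q^{\top}x\|^{2-k}. \label{key}
\end{equation}
Both $B$ and $Q$ stay fixed when $x$ varies.
The entries of $y=Q^{\top}x \neq 0$ are $k$ of the coordinates of $x$ in an orthonormal basis of $\R^n$, and $\|y\|^{2-k}$ is harmonic on $\R^k \setminus \{0\}$.
Thus, the Laplacian of \eqref{key} with respect to $x$ vanishes.
Summing over the $m$ columns gives $\Delta \svs(M)=0$.
Since $\svs$ is finite exactly at the matrices of full rank, Lemma~\ref{lem_local} shows that it is superharmonic.

\subsection*{Proof of Lemma \ref{lem_marginal}}
The density $\phi_v$ is a mixture of uniform distributions on spheres centered at $O$, so Theorem~\ref{th_super} gives $0<m_v \leq \svs$.
Fix a matrix $Y_0$ of full rank.
Each partial derivative of $\phi_v(Y-M)$ in $(Y,v)$, including that of order zero, is $\phi_v(Y-M)$ times a polynomial in $Y-M$ and $1/v$.
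For $(Y,v)$ in a compact set, it is therefore bounded in absolute value by a constant multiple of $\phi_w(Y_0-M)$, where $w$ exceeds every $v$ in that set.
The integral of $\phi_w(Y_0-M)$ against $\svs$ is $m_w(Y_0) \leq \svs(Y_0)<\infty$.
This proves finiteness and smoothness, and justifies differentiation under the integral sign.

Near $O$, the function $m_v$ is bounded while $\svs$ tends to $\infty$, which completes (i).
For $w>v$, (i) gives
\[
m_w=\phi_v * m_{w-v}<\phi_v * \svs=m_v.
\]
The heat equation then yields $\Delta m_v=2\,\partial m_v/\partial v \leq 0$, which proves (ii).
Finally, the first and second partial derivatives of $\phi_v$ are bounded in absolute value by $c\,\phi_{2v}$, where $c$ depends only on $v$, $n$ and $m$.
Those of $m_v$ are thus bounded by $c\,m_{2v} \leq c\,m_v$, which proves (iii).

\subsection*{Proof of Theorem \ref{th_minimax}}
First, consider estimation.
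Differentiation under the integral sign gives $\hat{M}_{\rm SVS}=Y+v_1g(Y)$, where $g=\nabla \log m_{v_1}$.
By Lemma~\ref{lem_marginal}(iii), we may integrate by parts to obtain $E\,{\rm tr}\{(Y-M)^{\top}g(Y)\}=v_1E\{{\rm div}\, g(Y)\}$.
Since ${\rm div}\, g=\Delta m_{v_1}/m_{v_1}-\|g\|_{\rm F}^2$,
\[
E\|Y-M\|_{\rm F}^2-E\|\hat{M}_{\rm SVS}-M\|_{\rm F}^2
= v_1^2\, E\left\{ \|g(Y)\|_{\rm F}^2-2\frac{\Delta m_{v_1}(Y)}{m_{v_1}(Y)} \right\}
\geq v_1^2\, E\|g(Y)\|_{\rm F}^2 .
\]
The last expectation is positive.
Otherwise $m_{v_1}$ would be constant and $m_{2v_1}=\phi_{v_1}*m_{v_1}=m_{v_1}$, contrary to Lemma~\ref{lem_marginal}(ii).

Next, consider prediction.
Put $v_0=v_1v_2/(v_1+v_2)<v_1$ and $W=(v_2Y+v_1\widetilde{Y})/(v_1+v_2)$.
Completing the square gives
\[
\phi_{v_1}(Y-M)\,\phi_{v_2}(\widetilde{Y}-M)=\phi_{v_1+v_2}(\widetilde{Y}-Y)\,\phi_{v_0}(W-M).
\]
Integrating this identity against $\svs$, we find
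\[
T=\frac{\hat{p}_{\rm I}(\widetilde{Y} \mid Y)}{\hat{p}_{\rm SVS}(\widetilde{Y} \mid Y)}=\frac{m_{v_1}(Y)}{m_{v_0}(W)}.
\]
The difference $Y-W$ is uncorrelated with $W$, hence independent of it, and has density $\phi_{v_1-v_0}$.
By Lemma~\ref{lem_marginal}(ii),
\[
E(T \mid W)=\frac{(\phi_{v_1-v_0}*m_{v_1})(W)}{m_{v_0}(W)}=\frac{m_{2v_1-v_0}(W)}{m_{v_0}(W)}<1.
\]
Therefore,
\begin{equation}
R_{\rm KL}(M,\hat{p}_{\rm SVS})-R_{\rm KL}(M,\hat{p}_{\rm I})=E(\log T) \leq E(T)-1<0. \label{kl}
\end{equation}
Both procedures dominate minimax procedures, so they are minimax.

\subsection*{Proof of Theorem \ref{th_general}}
Regard $Y$, $\widetilde{Y}$ and $M$ as vectors and multiply them by $A^{-1}$.
This leaves the Kullback--Leibler risk unchanged, so we may assume that $\pi=\svs$ and $\Gamma_1-\Gamma_0=I_{nm}$.
Let $\phi_{\Gamma}$ be the density of ${\rm N}_{nm}(0,\Gamma)$ for $\Gamma \succ 0$, and put $m_{\Gamma}=\phi_{\Gamma}*\svs$.
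This function is finite because $\phi_{\Gamma}$ is bounded by a multiple of $\phi_v$ for large $v$.

Put $W=\Gamma_0(\Gamma_1^{-1}Y+\Gamma_2^{-1}\widetilde{Y})$.
Completing the square as before gives $T=\hat{p}_{\rm I}/\hat{p}_{\pi}=m_{\Gamma_1}(Y)/m_{\Gamma_0}(W)$.
Since ${\rm cov}(Y,W)={\rm cov}(W,W)=\Gamma_0$, the difference $Y-W$ is independent of $W$ and has distribution ${\rm N}_{nm}(0,I_{nm})$.
By Lemma~\ref{lem_marginal}(i) with $v=2$,
\[
E\{m_{\Gamma_1}(Y) \mid W\}=m_{\Gamma_0+2I_{nm}}(W)=(\phi_{\Gamma_0}*m_2)(W)<m_{\Gamma_0}(W).
\]
Hence $E(T)<1$, and the conclusion follows as in \eqref{kl}.

\begin{thebibliography}{99}

\bibitem{Bru}
\textsc{Bru, M.-F.} (1991).
Wishart processes.
\textit{J. Theor. Probab.} \textbf{4}, 725--51.

\bibitem{Efron}
\textsc{Efron, B.} \& \textsc{Morris, C. N.} (1972).
Empirical Bayes on vector observations: an extension of Stein's method.
\textit{Biometrika} \textbf{59}, 335--47.

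\bibitem{George06}
\textsc{George, E. I.}, \textsc{Liang, F.} \& \textsc{Xu, X.} (2006).
Improved minimax predictive densities under Kullback--Leibler loss.
\textit{Ann. Statist.} \textbf{34}, 78--91.

\bibitem{Helms}
\textsc{Helms, L. L.} (2009).
\textit{Potential Theory}.
New York: Springer.

\bibitem{Kobayashi}
\textsc{Kobayashi, K.} \& \textsc{Komaki, F.} (2008).
Bayesian shrinkage prediction for the regression problem.
\textit{J. Multivariate Anal.} \textbf{99}, 1888--1905.

\bibitem{Komaki01}
\textsc{Komaki, F.} (2001).
A shrinkage predictive distribution for multivariate normal observables.
\textit{Biometrika} \textbf{88}, 859--64.

\bibitem{Lehmann}
\textsc{Lehmann, E. L.} \& \textsc{Casella, G.} (1998).
\textit{Theory of Point Estimation}, 2nd ed.
New York: Springer.

\bibitem{Li}
\textsc{Li, X.}, \textsc{Matsuda, T.} \& \textsc{Komaki, F.} (2024).
Matrix norm shrinkage estimators and priors.
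arXiv:2406.06137.

\bibitem{MK}
\textsc{Matsuda, T.} \& \textsc{Komaki, F.} (2015).
Singular value shrinkage priors for Bayesian prediction.
\textit{Biometrika} \textbf{102}, 843--54.
Section numbers refer to arXiv:1408.2951.

\bibitem{MS19}
\textsc{Matsuda, T.} \& \textsc{Strawderman, W. E.} (2019).
Improved loss estimation for a normal mean matrix.
\textit{J. Multivariate Anal.} \textbf{169}, 300--11.

\bibitem{MS22}
\textsc{Matsuda, T.} \& \textsc{Strawderman, W. E.} (2022).
Estimation under matrix quadratic loss and matrix superharmonicity.
\textit{Biometrika} \textbf{109}, 503--19.

\bibitem{Muirhead}
\textsc{Muirhead, R. J.} (1982).
\textit{Aspects of Multivariate Statistical Theory}.
New York: Wiley.

\bibitem{Stein74}
\textsc{Stein, C.} (1974).
Estimation of the mean of a multivariate normal distribution.
In \textit{Proceedings of the Prague Symposium on Asymptotic Statistics}, Ed. J. H\'ajek, pp.~345--81. Prague: Universita Karlova.

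\bibitem{TK}
\textsc{Tsukuma, H.} \& \textsc{Kubokawa, T.} (2017).
Proper Bayes and minimax predictive densities for a matrix-variate normal distribution.
arXiv:1703.10393.

\end{thebibliography}
\end{document}
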